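\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the Spectrality of the Mathieu-Hill Operator and of Hill Operators with Trigonometric Polynomial Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Mathieu-Hill operator with potential $ae^{-ix}+be^{ix}$ is a spectral operator, and not only an asymptotically spectral one. This happens exactly when $|a|=|b|$, the number $\zeta=ab/|ab|$ is a root of unity of odd order, and $|a|$ avoids a discrete set $E(\zeta)$. We prove that this set is infinite for $\zeta\neq1$ and find the asymptotics of its counting function. We also extend the criterion for asymptotic spectrality to all two-sided trigonometric polynomials of degree two and to generic trigonometric polynomials of every degree.

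Key Words: Hill operator, Mathieu equation, Spectral operator, Spectral singularities.

AMS Mathematics Subject Classification: 34L05, 34L20, 34E20.
\end{abstract}

\section{Introduction}

Consider the expression $l(y)=-y''+qy$ with a continuous, complex-valued, $2\pi$-periodic potential $q$. It defines the Hill operator $L(q)$ in $L_2(-\infty,\infty)$ and, under the conditions
\[
y(2\pi)=e^{it}y(0),\qquad y'(2\pi)=e^{it}y'(0),\qquad t\in\mathbb R,
\]
the operators $L_t(q)$ in $L_2[0,2\pi]$. Let $T$ be the shift $y(x)\mapsto y(x+2\pi)$ on the solutions of $l(y)=\lambda y$, and let $F(\lambda)$ be its trace. The eigenvalues of $L_t(q)$ solve $F(\lambda)=2\cos t$, and the spectrum of $L(q)$ is $\sigma=F^{-1}([-2,2])$. We write $H(a,b)$ for $L(q)$ when
\[
q(x)=ae^{-ix}+be^{ix},\qquad ab\neq0 .
\]

Gesztesy and Tkachenko \cite{GT} characterized the Hill operators that are spectral of scalar type (briefly, spectral) through the solutions of $l(y)=\lambda y$. Veliev \cite{V1,V2} asked for conditions on the potential itself and solved the high energy part of this problem for $H(a,b)$. He proved that $H(a,b)$ is asymptotically spectral if and only if $|a|=|b|$ and the powers of $\zeta=ab/|ab|$ stay away from $-1$. By Kronecker's theorem, the last condition says that $\zeta$ is a root of unity of odd order. (He uses the period $1$, which multiplies $a$ and $b$ by $4\pi^2$.) He deduced in \cite{V2} that for real $ab$ the operator is spectral only when it is self-adjoint. To our knowledge, spectrality for the other admissible $\zeta$ has remained undecided, as has asymptotic spectrality for general polynomials of higher degree. The related Riesz basis problem was studied by Djakov and Mityagin for polynomials of degree at most two and for two-term potentials \cite{DM1,DM2}.

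Our main result, Theorem \ref{main}, removes the word ``asymptotically''. The operator $H(a,b)$ is spectral if and only if it satisfies Veliev's conditions and $|a|\notin E(\zeta)$. Here $E(1)$ is empty, while for every other root of unity of odd order $E(\zeta)$ is an infinite increasing sequence tending to infinity. When each element is counted with its number of spectral singularities, there are
\[
\frac2\pi(\Im\lambda_*)\,R+O(R^{2/3})
\]
elements up to $R$, where $\lambda_*$ is determined by two elliptic integrals and $\Im\lambda_*>0$. Thus non-self-adjoint spectral operators $H(a,b)$ exist for arbitrarily large $|a|$, and so do asymptotically spectral operators that are not spectral. Our second result, Theorem \ref{poly}, extends Veliev's criterion to trigonometric polynomials. It is complete in degrees one and two, and in higher degrees it covers all polynomials outside an explicit set of real codimension one.

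Both proofs use Wronskians of solutions that decay along complex rays, as in Sibuya's theory \cite{Si}. For real trigonometric polynomials, Grigis \cite{Gr} expressed the gaps by sums over complex turning points, and Lemma \ref{entries} is a complex counterpart of his formula. The identity in Lemma \ref{three} is a form of the functional relations of Zamolodchikov \cite{Za}; see also \cite{FG}. The point $\lambda_*$ is analogous to a vertex of the spectral graph found by Galtsev and Shafarevich \cite{GS} for imaginary potentials.

Section 2 collects the facts that we quote. Section 3 treats trigonometric polynomials. In Section 4 we study the discriminant of $H(a,b)$ uniformly in the coupling, and in Section 5 we prove the main result.

\section{Preliminary Facts}

We write $f\lesssim h$ for $f\le Ch$, and $f\asymp h$ if $f\lesssim h\lesssim f$. We put $W(u,v)=uv'-u'v$. Let $y_1,y_2$ solve $l(y)=\lambda y$ with the initial data $(1,0)$ and $(0,1)$ at $x=0$, and set
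\[
\mathcal N(\lambda)=|y_2(2\pi)|+\frac{|y_1(2\pi)-y_2'(2\pi)|}{1+|\lambda|^{1/2}}+\frac{|y_1'(2\pi)|}{1+|\lambda|}.
\]

\medskip\noindent\textbf{Theorem 1 of \cite{GT}.} \emph{$L(q)$ is spectral if and only if}
\begin{equation}\label{GT}
\mathcal N(\lambda)\lesssim|F'(\lambda)|\qquad\text{for }\lambda\in\sigma .
\end{equation}

Following \cite{V2}, we call $L(q)$ \emph{asymptotically spectral} if the Riesz projections of the large simple eigenvalues of all $L_t(q)$ are uniformly bounded. A point of $\sigma$ near which such projections are unbounded is a \emph{spectral singularity}.

\begin{lemma}\label{proj}
The projection of a simple eigenvalue $\lambda$ of $L_t(q)$ has norm $\asymp\mathcal N(\lambda)/|F'(\lambda)|$. Hence $L(q)$ is asymptotically spectral if and only if \eqref{GT} holds for large $\lambda\in\sigma$.
\end{lemma}

\begin{proof}
Give the solution space the norm of $L_2[0,2\pi]$ and put $K=1+|\lambda|^{1/2}$. For $\lambda\in\sigma$ the basis $y_1,Ky_2$ is uniformly equivalent to an orthonormal one. So $\|T^{\pm1}\|\asymp1$ and $\|T-F/2\|\asymp K\mathcal N$. The resolvent maps $f$ to $u-(T-e^{it})^{-1}Th$, where $u$ solves $l(u)-\lambda u=f$ with zero initial data and $h=y_1\int_0^{2\pi}y_2f-y_2\int_0^{2\pi}y_1f$. Both nonzero singular values of $f\mapsto h$ are $\asymp1/K$. Since $\det(T-e^{it})=e^{it}(2\cos t-F)$, the residue has norm $\asymp\|T-e^{it}\|/(K|F'|)$. Finally $\|T-e^{it}\|\asymp\|T-F/2\|$, because $T-F/2$ is the traceless part of $T-e^{it}$ and has the eigenvalue $e^{it}-F/2$. The last assertion follows by continuity, as $\sigma$ has no isolated points.
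\end{proof}

\noindent\textbf{Liouville--Green theorem} (\cite{Ol}, Chapter 6, Theorem 11.1). \emph{Let $f$ be analytic and nonzero on a path going to infinity, along which the real part of a primitive $\Xi$ of $\sqrt f$ is nondecreasing. Suppose that}
\[
\mathcal V=\int\bigl(|f''||f|^{-3/2}+|f'|^2|f|^{-5/2}\bigr)|dy|\le1 .
\]
\emph{Then $Y''=fY$ has a solution with $f^{1/4}Y=e^{-\Xi}(1+\varepsilon_1)$ and $(f^{1/4}Y)'=-\sqrt f\,e^{-\Xi}(1+\varepsilon_2)$, where $\varepsilon_1,\varepsilon_2$ are $O(\mathcal V)$ and tend to zero at infinity.}
\medskip

For our equations this decaying solution is unique and is analytic in the parameters. With $\Xi$ as the independent variable, the equations become $u''=(1+O(\Xi^{-2}))u$ near infinity. So, by the same theorem, for fixed parameters the asymptotic formulas for $Y$ and $Y'$ persist as $\Xi\to\infty$ in $|\arg\Xi|\le3\pi/2-\delta$. We call this the \emph{sector property}.

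\section{Some General Results for $L(q)$ with a Trigonometric Polynomial $q$}

In this section
\begin{equation}\label{q}
q(x)=\sum_{j=-d_-}^{d_+}q_je^{ijx},\qquad d_\pm\ge1,\qquad q_{d_+}q_{-d_-}\ne0 .
\end{equation}
For $d=d_\pm$, each root $\rho$ of $\rho^d=q_{\pm d}$ and $1\le j\le d/2$, put
\[
p_j^\pm(\rho)=q_{\pm(d-j)}\rho^{\,j-d},\qquad \gamma_j=\int_0^1t^{-j/d}(1-t)^{-1/2}dt .
\]
Let $jc_j^\pm(\rho)$ be the coefficient of $u^j$ in $(1+p_1^\pm u+p_2^\pm u^2+\cdots)^{j/d}$. Thus
\begin{equation}\label{tri}
c_j^\pm=p_j^\pm/d+\text{(a polynomial in $p_1^\pm,\dots,p_{j-1}^\pm$ with rational coefficients)}.
\end{equation}
Finally let
\[
E_n^\pm(\rho)=\Bigl(\frac en\Bigr)^{2n/d}\rho^n\exp\sum_{1\le j\le d/2}\gamma_jc_j^\pm(\rho)\Bigl(\frac n2\Bigr)^{1-2j/d}.
\]

We first construct a basis of solutions. Let $\lambda=k^2$, where $|\Im k|\le1$ and $\Re k$ is large. Let $d=d_+$, $p=\sqrt{\lambda-q}$ and $I=\int_0^{2\pi}p\,dx=2\pi k+O(1/k)$. Choose real numbers $\xi_j=\xi_0+2\pi j/d$ with $q_de^{id\xi_j}<0$, and consider the rays $\mathcal R_j=\{\xi_j-iy:y\ge0\}$. On $\mathcal R_j$ our equation reads $Y_{yy}=fY$ with $f=\lambda+|q_d|e^{dy}(1+O(e^{-y}))$. Here $f$ has small argument, $|f|\asymp|\lambda|+e^{dy}$ and $\mathcal V=O(1/k)$. So there are solutions
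\[
\psi_j\sim p^{-1/2}\exp\Bigl(-i\int_0^xp\,dx\Bigr)\quad\text{at infinity on }\mathcal R_j,
\]
where the path follows the real axis and then $\mathcal R_j$. On bounded real intervals they satisfy $\psi_j=k^{-1/2}(e^{-ikx}+O(1/k))$ and $\psi_j'=-ik^{1/2}(e^{-ikx}+O(1/k))$.

Put $\psi=\psi_0$ and $\chi(x)=\tilde\psi_0(-x)$, where $\tilde\psi_0$ is constructed in the same way from $q(-x)$. Define $A,B,C,D$ by
\[
T^{-1}\psi=A\psi+B\chi,\qquad T^{-1}\chi=C\psi+D\chi .
\]
These are analytic in $k$, with $AD-BC=1$. The quantities $A-e^{2\pi ik}$, $D-e^{-2\pi ik}$, $B$, $C$ are $O(1/k)$, and so are their $k$-derivatives for $|\Im k|\le1/2$. For large $n$, the function $V=(A-D)/2$ has exactly one zero $k_n$ in $|k-n/2|\le1/8$, and $k_n=n/2+O(1/n)$. Let $B_n=B(k_n)$ and $C_n=C(k_n)$.

The following theorem adds a condition on the argument of $B_nC_n$ to a Riesz basis criterion of the type used in \cite{DM1,DM2}.

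\begin{theorem}\label{crit}
$L(q)$ is asymptotically spectral if and only if, for all large $n$,
\begin{equation}\label{dist}
(|B_n|+|C_n|)^2\lesssim\dist\bigl(B_nC_n,(-\infty,0]\bigr).
\end{equation}
\end{theorem}

\begin{proof}
For large $\lambda$, condition \eqref{GT} says that $|V|+|B|+|C|\lesssim|dF/dk|$ on $\sigma$. This holds automatically outside the discs $|k-n/2|\le1/8$. Inside the $n$th disc put $M=|B_n|+|C_n|$. There $|F|\asymp|dV/dk|\asymp1$ and $|V|\asymp|k-k_n|$, so $B-B_n$ and $C-C_n$ are $O(|V|/n)$. Differentiating $F^2/4=1+V^2+BC$ gives
\[
|V|-O(M/n)\lesssim|dF/dk|\lesssim|V|+M/n .
\]
Hence the condition is equivalent to $M\lesssim|V|$ on $\sigma$. At a root of $F=2\cos t$ in the disc,
\begin{equation}\label{VV}
V^2+B_nC_n+\sin^2t=O\bigl(|V|(M+|V|)/n\bigr).
\end{equation}
If \eqref{dist} holds, then \eqref{VV} gives $M^2\lesssim|V|^2+M|V|/n$, so $M\lesssim|V|$. Conversely, suppose that $M\lesssim|V|$ on $\sigma$. Choose $t$ near $\pi n$ so that $-\sin^2t$ is the point of $(-\infty,0]$ nearest to $B_nC_n$. By Rouch\'e's theorem $F=2\cos t$ has a root in the disc, and there \eqref{VV} gives $|V|^2\lesssim|B_nC_n+\sin^2t|$. This implies \eqref{dist}.
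\end{proof}

\begin{lemma}\label{entries}
As $n\to\infty$,
\[
B_n=i(-1)^n\sum_{\rho^{d_+}=q_{d_+}}E_n^+(\rho)(1+o(1)),\qquad
C_n=-i(-1)^n\sum_{\rho^{d_-}=q_{-d_-}}E_n^-(\rho)(1+o(1)).
\]
If $d_+=2$ and $\sum_\rho E_n^+(\rho)=0$ for a large $n$, then $B_n=0$. The same holds for $d_-$, $E_n^-$ and $C_n$.
\end{lemma}

\begin{proof}
Since $T\chi=A\chi-C\psi$, the reflection $x\mapsto-x$ turns $B$ into $-C$. So it suffices to treat $B$. The half-strip between $\mathcal R_j$ and $\mathcal R_{j+1}$ contains exactly one zero $x_j$ of $\lambda-q$, and it is simple. Put $a_j=\int_0^{x_j}p\,dx$. By the sector property, the formula for $\psi_j$ may be continued below $x_j$ to the far end of $\mathcal R_{j+1}$. This replaces $p^{1/2}$ by $ip^{1/2}$ and $\int_0^xp$ by $2a_j-\int_0^xp$. Computing the Wronskian there, we get the exact equality
\[
W(\psi_j,\psi_{j+1})=-2e^{-2ia_j}.
\]
Comparing asymptotics on $\mathcal R_d$ gives $T^{-1}\psi_0=e^{iI}\psi_d$. Let $\omega_j=W(\psi_j,\chi)=2i+O(1/k)$. The solutions $\psi_j/\omega_j$ differ from each other by multiples of $\chi$, so their Wronskians telescope, and
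\begin{equation}\label{AB}
A=e^{iI}\frac{\omega_d}{\omega_0},\qquad
B=e^{iI}\frac{W(\psi_0,\psi_d)}{\omega_0}=-2e^{iI}\omega_d\sum_{j=0}^{d-1}\frac{e^{-2ia_j}}{\omega_j\omega_{j+1}} .
\end{equation}

Integration by parts gives $ia_j=-\int_0^{x_j}ix\,dp$. Take the final part of the path to be the curve on which $q=\lambda t$, $t_0\le t\le1$, where $t_0|\lambda|$ is a large constant. The initial part contributes $O(1/k)$. On the final part $p=k\sqrt{1-t}$, and Lagrange inversion gives, with $w=(\lambda t)^{1/d}$,
\[
ix=\log w-\log\rho-\sum_{1\le m\le d/2}c_m^+(\rho)w^{-m}+O\bigl(w^{-[d/2]-1}\bigr).
\]
Here $\rho$ runs through all the roots of $\rho^d=q_d$ as $j=0,\dots,d-1$, and $\log\rho$ does not depend on $k$. We integrate against $k\,dt/(2\sqrt{1-t})$. The remainder contributes $o(1)$, and extending the other integrals to $t=0$ costs $O(k^{-1}\log k)$. Since $\int_0^1\log t\,dt/(2\sqrt{1-t})=2\log2-2$, we obtain
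\[
e^{-2ia_j}=\Bigl(\frac e{2k}\Bigr)^{4k/d}\rho^{2k}\exp\Bigl(\sum_{m\le d/2}\gamma_mc_m^+(\rho)k^{1-2m/d}+o(1)\Bigr).
\]
Putting $k=k_n$ in \eqref{AB} proves the formula for $B_n$.

Let $d=2$. Integrate $p$ around the half-strip between $\mathcal R_0$ and $\mathcal R_2$. The vertical sides cancel, and far below $p=\pm i(\rho e^{ix}+q_1/(2\rho)+O(e^{-ix}))$. Hence $2(a_1-a_0)=I\mp i\pi q_1/\rho$, and \eqref{AB} becomes
\[
B=-2\omega_1^{-1}e^{-2ia_0}\bigl(A+e^{\mp\pi q_1/\rho}\bigr).
\]
Since $\gamma_1c_1^+=\pi q_1/(2\rho)$, the sum $\sum_\rho E_n^+(\rho)$ vanishes exactly when $e^{\pi q_1/\rho}=-(-1)^n$. In that case $B=0$ at the point near $n/2$ where $A=(-1)^n$. There $D=1/A=A$, so this point is $k_n$.
\end{proof}

\begin{theorem}\label{poly}
Let $q$ be given by \eqref{q}. If $L(q)$ is asymptotically spectral, then $d_+=d_-=:d$ and $|q_d|=|q_{-d}|$. Assume these two equalities, and for roots $\rho_\pm$ of $\rho^d=q_{\pm d}$ put $\zeta=\rho_+\rho_-/|\rho_+\rho_-|$.

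$(a)$ Let $d=1$, or let $d\ge3$ and
\begin{equation}\label{gen}
q_{d-1}^d/q_d^{d-1}\notin(-\infty,0],\qquad q_{1-d}^d/q_{-d}^{d-1}\notin(-\infty,0].
\end{equation}
For $d\ge3$ choose $\rho_\pm$ so as to maximize $\Re p_1^\pm(\rho)$. Write $p_j^\pm=p_j^\pm(\rho_\pm)$. Let $\vartheta=0$ for odd $d$, and $\vartheta=\frac\pi d\Im(p_{d/2}^++p_{d/2}^-)$ for even $d$. Then $L(q)$ is asymptotically spectral if and only if
\[
p_j^-=\overline{p_j^+}\ \text{ for }1\le j<d/2,\qquad \zeta\text{ is a root of unity},\qquad e^{i\vartheta}\zeta^n\ne-1\ \text{ for all }n .
\]

$(b)$ Let $d=2$, choose $\rho_\pm$ arbitrarily, and put $f_n^\pm=e^{\pi q_{\pm1}/(2\rho_\pm)}+(-1)^ne^{-\pi q_{\pm1}/(2\rho_\pm)}$. Then $L(q)$ is asymptotically spectral if and only if $\zeta$ is a root of unity and, for each $n$, either $f_n^+=f_n^-=0$ or $\zeta^nf_n^+f_n^-\notin(-\infty,0]$.
\end{theorem}

\begin{proof}
Let $M_n^\pm=\sum_\rho|E_n^\pm(\rho)|$. Then
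\[
\log M_n^\pm=\frac n{d_\pm}\bigl(2-2\log n+\log|q_{\pm d_\pm}|\bigr)+o(n).
\]
Up to a factor independent of $\rho$, we have $E^+_{n+j}(\rho)=\rho^jE^+_n(\rho)(1+o(1))$ for $0\le j<d_+$. The Vandermonde matrix $(\rho^j)$ is invertible, so $|B_n|\asymp M_n^+$ for infinitely many $n$. As \eqref{dist} implies $|B_n|\asymp|C_n|$, we get $M_n^+\lesssim M_n^-$ infinitely often. By symmetry $M_n^-\lesssim M_n^+$ infinitely often. This proves the first assertion.

$(a)$ For $d\ge3$ the numbers $p_1^+(\rho)$ are the $d$th roots of $q_{d-1}^d/q_d^{d-1}$, and similarly for $p_1^-$. By \eqref{gen} the maximizing roots are unique, and their terms dominate the sums in Lemma \ref{entries}. So \eqref{dist} means that $|E_n^+(\rho_+)|\asymp|E_n^-(\rho_-)|$ and that
\begin{equation}\label{phase}
n\arg\zeta+\sum_{j\le d/2}\gamma_j\Im(c_j^++c_j^-)(n/2)^{1-2j/d}
\end{equation}
eventually stays away from $\pi$ modulo $2\pi$. The first requirement is equivalent to $\Re c_j^+=\Re c_j^-$ for $j<d/2$.

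Suppose that $\Im(c_j^++c_j^-)\neq0$ for some $j<d/2$. Then the sum in \eqref{phase} is unbounded and its increments tend to zero, so \eqref{phase} is dense modulo $2\pi$. Indeed, if $\zeta$ is a root of unity, restrict $n$ to the multiples of its order. Otherwise use blocks of consecutive $n$, of fixed length, on which $\zeta^n$ is $\varepsilon$-dense.

Hence we must have $c_j^-=\overline{c_j^+}$ for $j<d/2$, which by \eqref{tri} means $p_j^-=\overline{p_j^+}$ for these $j$. In that case \eqref{tri} and $\gamma_{d/2}=\pi$ show that \eqref{phase} equals $n\arg\zeta+\vartheta$, and $(a)$ follows.

$(b)$ By Lemma \ref{entries}, $B_n=i(-1)^n(e/n)^n\rho_+^nf_n^+(1+o(1))$ for large $n$, also when $f_n^+=0$. The analogous formula holds for $C_n$. Each $f_n^\pm$ depends only on the parity of $n$ and is nonzero for at least one parity. Now apply Theorem \ref{crit}.
\end{proof}

For $d=1$ this is Veliev's criterion. In case $(a)$ the coefficients $q_j$ with $|j|<d/2$ play no role.

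\section{On the Discriminant of $H$}

From now on $q=2g\cos x$ with $g=re^{i\varphi}$. The discriminant $F(\lambda,g)$ is an entire function of $\lambda$ and $g^2$ with real Taylor coefficients. For $|\arg g|<\pi$ let $Y$ be the solution of
\begin{equation}\label{mod}
Y''=fY,\qquad f=\lambda+2g\cosh y,\qquad Y\sim(ge^y)^{-1/4}\exp(-2\sqrt g\,e^{y/2})\quad(y\to+\infty),
\end{equation}
and put $X(\lambda,g)=-Y(0)Y'(0)$. Powers and logarithms have their principal values.

\begin{lemma}\label{three}
For $g\neq0$ the operator $T$ is never a scalar. For $0<\varphi<\pi$ the functions $P=X(\lambda,g)$ and $Q=X(\lambda,-g)$ satisfy
\begin{equation}\label{PQ}
PQF=P^2+Q^2+1 .
\end{equation}
\end{lemma}

\begin{proof}
The substitution $y=i(x-\pi)$ turns our equation into \eqref{mod} and $T$ into the shift by $2\pi i$. By the sector property the asymptotics \eqref{mod} hold for $|\Im y+\varphi|<3\pi$. Evaluating on the line $\Im y=-\pi-\varphi$ we find $W(Y,TY)=-2i$. So $T$ is not a scalar, which is Ince's classical theorem.

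Let $Z(y)=Y(-y)$. Then $W(Z,TZ)=-2i$ and $W(Y,Z)=W(TY,TZ)=2P$. The function $Y(y-i\pi)$ is the solution \eqref{mod} for $-g$, so evaluation at $y=-i\pi$ gives $W(Y,TZ)=2Q$. Put $W(TY,Z)=2P_1$. The identities
\begin{gather*}
W(Y,Z)F=W(TY,Z)+W(Y,TZ),\\
W(Y,Z)W(TY,TZ)-W(Y,TY)W(Z,TZ)+W(Y,TZ)W(Z,TY)=0
\end{gather*}
read $PF=P_1+Q$ and $P_1Q=P^2+1$. They give \eqref{PQ}.
\end{proof}

Fix $\varphi\in(0,\pi/2)$; all constants may depend on it. The numerical range shows that $\sigma$ lies in the half-strip
\[
\Pi_r=\{\lambda=\tau+ug:\ \tau\ge0,\ -2\le u\le2\},
\]
whose corners are $\pm2g$. Put $\Lambda=|\lambda|+r$ and $\ell=\log(2+|\lambda|/r)$, and define
\[
S(\lambda,g)=(\lambda^2-4g^2)\int_{-\infty}^\infty\frac{dy}{(\lambda+2g\cosh y)^{3/2}},\qquad
I(\lambda,g)=\int_0^{2\pi}\sqrt{\lambda-2g\cos x}\,dx .
\]
Let $S_1=S(\lambda,g)$ and $S_2=S(\lambda,-g)$. These functions are homogeneous of degree $1/2$ in $(\lambda,r)$. Primes on them, and on $P$, $Q$ and their logarithms, denote $\lambda$-derivatives.

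Direct differentiation shows that
\begin{equation}\label{Xi}
\Xi(y)=\frac{4g\sinh y}{\sqrt f}-(\lambda^2-4g^2)\int_y^\infty f^{-3/2}dy
\end{equation}
is a primitive of $\sqrt f$. It satisfies $\Xi(0)=-S/2$ and $\Xi=2\sqrt g\,e^{y/2}+o(1)$ at $+\infty$. Consequently $S'=\frac12\int_{\mathbb R}f^{-1/2}dy$. For $\lambda>0$ we may also apply Cauchy's theorem to $\sqrt f$ in the half-strip $\Re y\ge0$, $-\pi\le\Im y\le0$. By analytic continuation we obtain, on $\Pi_r$ without its corners,
\begin{equation}\label{PF}
4(\lambda^2-4g^2)S_j''+S_j=0,\qquad S_1-S_2=-iI .
\end{equation}
The arguments of the integrands give, on the same set,
\begin{equation}\label{args}
-\frac\varphi2\le\arg S_1'<0<\arg S_2'\le\frac{\pi-\varphi}2,\qquad
-\frac\varphi2\le\arg I'\le\frac{\pi-\varphi}2,\qquad |I'|\gtrsim\Lambda^{-1/2}.
\end{equation}
As $r/|\lambda|\to0$, the substitution $v=ge^y/\lambda$ and the binomial series give
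\begin{equation}\label{large}
\begin{gathered}
S=2\sqrt\lambda\Bigl(\log\frac{4\lambda}g-2+o(1)\Bigr),\qquad
S'=\frac1{\sqrt\lambda}\Bigl(\log\frac{4\lambda}g+o(1)\Bigr),\\
I=2\pi\sqrt\lambda\Bigl(1-\frac{g^2}{4\lambda^2}+O\Bigl(\frac{r^4}{\lambda^4}\Bigr)\Bigr).
\end{gathered}
\end{equation}
By \eqref{PF} the Wronskian of $S_2$ and $I$ is constant, and \eqref{large} yields Legendre's relation
\begin{equation}\label{Leg}
S_2'I-S_2I'=4\pi .
\end{equation}
At distance at least $\delta r$ from the corners, homogeneity, compactness and \eqref{large} give
\begin{equation}\label{sizes}
|I'|\asymp\Lambda^{-1/2},\qquad|S_j'|\asymp\ell\Lambda^{-1/2}.
\end{equation}
These estimates persist when $\lambda$ is moved by a small multiple of $\Lambda$.

\begin{lemma}\label{curve}
The set $\{\lambda\in\Pi_r:\Im I=0\}$ is an analytic curve $\lambda(\nu,r)$, parametrized by $\nu=I\asymp\Lambda^{1/2}$. There is exactly one point $\lambda_*=\lambda_*(\varphi)$ of $\Pi_1$ where $\Re S_1=\Re S_2=0$, and $\Im\lambda_*>0$. Let $\nu_*=I(\lambda_*,e^{i\varphi})$. On the curve
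\[
S_2=U(\nu,r)+i\bigl((1-\varphi/\pi)\nu+G(\nu,r)\bigr),
\]
where $U$ and $G$ are real, $U$ decreases in $r$, and
\begin{equation}\label{U}
U\asymp\nu\log\frac{\nu^2}{\nu_*^2r},\qquad \ell\lesssim1+\frac{|U|}\nu .
\end{equation}
(The first relation means that the ratio is between two positive constants.) For $r\le\nu^2/\nu_*^2$,
\begin{equation}\label{G}
G(\nu,0+)=0,\qquad r\,\partial_rG=-2\pi\,\partial_\nu\Im\lambda=-2\pi\Im\frac1{I'}\asymp\frac{r^2}{\nu^3}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{args}, $\partial_u\Im I=\Im(gI')\gtrsim r\Lambda^{-1/2}$. Also $\pm\Im I>0$ for $u=\pm2$. So for each $\tau\ge0$ there is exactly one $u\in(-2,2)$ with $\Im I=0$. Along the resulting curve $I$ is real, has nonzero derivative and tends to $+\infty$. Moreover $\Re S_1=\Re S_2$ there, and by \eqref{PF} and \eqref{args}
\[
\partial_\nu\Re S_2=\Im\frac1{S_1'/S_2'-1}>0 .
\]
At $\tau=0$ the number $S_1$ is a negative multiple of $\sqrt g$, while $\Re S_2\to+\infty$ as $\tau\to\infty$. This gives the existence and uniqueness of $\lambda_*$, and shows that $\tau>0$ at $\lambda_*$.

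By homogeneity $r\partial_rS_2=S_2/2-\lambda S_2'$ at fixed $\lambda$, and the same holds for $I$. Therefore, by \eqref{Leg}, at fixed $\nu$
\[
r\,\partial_rS_2=\frac{S_2I'-S_2'I}{2I'}=-\frac{2\pi}{I'} .
\]
As $\Re(1/I')\asymp\nu$ and $U=0$ for $r=\nu^2/\nu_*^2$, we obtain \eqref{U}. The equalities in \eqref{G} follow as well, the first one from \eqref{large}.

It remains to find the sign of $\Im I'$. We claim that $\Im(\lambda^2-4g^2)<0$ on the curve when $\tau>0$. Suppose not. Since $\Im g^2>0$, the square of $h(t)=\sqrt{\lambda-2gt}\,\sqrt{\lambda+2gt}$ then lies in the open upper half-plane for $|t|<1$. So $h(t)$ stays in the same open quadrant as $h(0)=\lambda$. The sum $\sqrt{\lambda-2gt}+\sqrt{\lambda+2gt}$ has positive real part, and its square is $2\lambda+2h(t)$. Hence its imaginary part has the sign of $\Im\lambda\neq0$. Integrating over $t=\cos x$, $0<x<\pi$, gives $\Im I\neq0$, a contradiction.

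By \eqref{PF}, along the curve
\[
\partial_\nu(I'^2)=2I''=-\frac{\nu}{2(\lambda^2-4g^2)} .
\]
So $\Im I'^2$ decreases strictly to its limit $0$. As $\Re I'>0$, we get $\Im I'>0$, that is, $\partial_\nu\Im\lambda<0$. By \eqref{large}, $\lambda(\nu,r)=\nu^2/(4\pi^2)+2\pi^2g^2/\nu^2+O(r^4/\nu^6)$, and this expansion can be differentiated. With homogeneity, this completes \eqref{G}. It also shows that $\Im\lambda$ decreases to $0$, whence $\Im\lambda_*>0$.
\end{proof}

We call $(r,\lambda)$ a \emph{singular pair} if $F'(\lambda,g)=0$ and $F(\lambda,g)\in[-2,2]$. By Lemmas \ref{proj} and \ref{three}, this means exactly that $\lambda$ is a spectral singularity of $H(g,g)$.

\begin{lemma}\label{LG}
$(a)$ Let $\delta>0$. For $\lambda\in\Pi_r$ with $|\lambda\pm2g|\ge\delta r$ and $\Lambda$ large, $P=e^\alpha$ and $Q=e^\beta$, where $\alpha-S_1$ and $\beta-S_2$ are $O(\Lambda^{-1/2})$. The derivatives of these differences are $O(\Lambda^{-3/2})$ in $\lambda$ and $O(\Lambda^{-1/2})$ in $s=\log g$. This remains true when $\lambda$ is moved by a small multiple of $\Lambda$ and $s$ by a small constant.

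$(b)$ There is $\delta>0$ such that for large $r$ no singular pair has $\lambda$ within $\delta r$ of a corner.
\end{lemma}

\begin{proof}
$(a)$ The function $f=\tau+g(u+2\cosh y)$ has argument in $[0,\varphi]$. If $|\lambda+2g|\ge\delta r$, then $|f|\asymp|\lambda|+r\cosh y$. Under the allowed perturbations the last estimate persists and $|\arg f|$ stays below $\pi$. Hence
\[
\mathcal V\lesssim\int_0^\infty\frac{r\cosh y\,dy}{(|\lambda|+r\cosh y)^{3/2}}\lesssim\Lambda^{-1/2}.
\]
The Liouville--Green theorem with the primitive \eqref{Xi} gives $P=e^{S_1}(1+O(\Lambda^{-1/2}))$. For $Q$ the argument of $f$ lies in $[\varphi-\pi,0]$, and we use $|\lambda-2g|\ge\delta r$ instead. The derivatives are estimated by Cauchy's inequality.

$(b)$ Let $|\lambda-2g|\le2\delta r$. Consider \eqref{mod} for $\tilde g=-g$, and fix a small $y_1>0$. If $\delta$ is small in terms of $y_1$, then on $[y_1,\infty)$ the function $f$ is relatively close to $2\tilde g(\cosh y-1)$, and $\Xi(y_1)/\sqrt{\tilde g}$ is close to $4\cosh(y_1/2)$. So $Y(y_1)$ and $Y'(y_1)$ are $O(e^{-3\Re\sqrt{\tilde g}})$. On $[0,y_1]$ we have $|f|\lesssim r$, so by Gronwall's inequality the solution grows at most by a factor $e^{Cy_1\sqrt r}$. For small $y_1$ it follows that $Q$ is exponentially small in $\sqrt r$. By Cauchy's inequality so is $Q'$ when $|\lambda-2g|\le\delta r$.

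At a singular pair with $F=2c$, \eqref{PQ} now gives $P=\pm i+o(1)$ and $(P-cQ)P'+(Q-cP)Q'=0$. So $P'/P$ is exponentially small. But the estimates for $P$ in $(a)$ hold near $2g$ and give $|P'/P|\asymp r^{-1/2}$, a contradiction. At the corner $-2g$ interchange $P$ and $Q$.
\end{proof}

\section{Spectrality of $H$}

For $|\zeta|=1$ let $E(\zeta)$ be the set of $r>0$ for which $F(\cdot,r\sqrt\zeta)$ has a critical value in $[-2,2]$. Let $N_\zeta(R)$ be the number of the corresponding singular pairs with $r\le R$. Conjugation shows that neither changes when $\zeta$ is replaced by $\bar\zeta$.

\begin{theorem}[Main Result]\label{main}
$(a)$ The operator $H(a,b)$ is spectral if and only if $|a|=|b|$, the number $\zeta=ab/|ab|$ is a root of unity of odd order, and $|a|\notin E(\zeta)$.

$(b)$ The set $E(1)$ is empty. Let $\zeta=e^{\pm2i\varphi}$, $0<\varphi<\pi/2$, be a root of unity of odd order. Then $N_\zeta(R)$ is finite for every $R$, and
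\begin{equation}\label{Weyl}
N_\zeta(R)=\frac2\pi\bigl(\Im\lambda_*(\varphi)\bigr)R+O(R^{2/3})\qquad(R\to\infty),
\end{equation}
where $\Im\lambda_*(\varphi)>0$. In particular $E(\zeta)$ is an infinite increasing sequence tending to infinity.
\end{theorem}

\begin{proof}[Proof of $(a)$]
By Lemma \ref{proj} and Theorem \ref{poly}, condition \eqref{GT} holds for large $\lambda$ exactly when $|a|=|b|$ and $\zeta$ is a root of unity of odd order. A real translation then reduces $q$ to $2g\cos x$ with $g^2=ab$. By Lemma \ref{three}, $\mathcal N$ has no zeros. So \eqref{GT} holds on the bounded parts of $\sigma$ if and only if $F'\neq0$ on $\sigma$.
\end{proof}

For $\zeta=1$ the operator is self-adjoint, so $E(1)=\emptyset$ by $(a)$. The rest of $(b)$ follows from the next two lemmas, in which $\zeta=e^{2i\varphi}$ has odd order $m\ge3$.

\begin{lemma}\label{finite}
For every $R$ there are only finitely many singular pairs with $r\le R$ and $|\lambda|\le R$.
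\end{lemma}

\begin{proof}
Put $z=g^2$. At $z=0$ we have $F=2\cos2\pi\sqrt\lambda$, whose critical points $n^2/4$, $n\ge1$, are simple. Let $v_n(z)$ be the corresponding critical values for small $z$. We first show that
\begin{equation}\label{germ}
(-1)^nv_n(z)-2=\frac{4\pi^2z^n}{(n!\,(n-1)!)^2}\bigl(1+e_nz+O(z^2)\bigr),\qquad e_n=-\frac{8n}{(n^2-1)^2}\ \text{ for }n\ge2 .
\end{equation}
(Compare the gap asymptotics in \cite{AD}.) Write $F=2(-1)^n\cos2\pi\theta$. In the basis $e^{i(j-n/2+\theta)x}$ the operator is tridiagonal, with diagonal $(j-n/2+\theta)^2$ and off-diagonal entries $g$. Near $(\lambda,\theta,z)=(n^2/4,0,0)$ we eliminate all components except $j=0,n$. The eigenvalue equation becomes
\[
\mathcal D(\lambda,\theta)\,\mathcal D(\lambda,-\theta)=z^n/\Delta^2 .
\]
Here $\Delta$ is the characteristic determinant of the block $1\le j\le n-1$, which is even in $\theta$ (and is $1$ for $n=1$). The function $\mathcal D$ is analytic and equals $\lambda-(n/2+\theta)^2+O(z)$.

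The equation determines $\theta^2$ as an analytic function of $\lambda$. With $0$ on the right-hand side, this function has a double zero at the root $\lambda_0(z)$ of $\mathcal D(\cdot,0)$. Treating $z^n$ as a small parameter, we find that its critical value is $-z^n(\Delta\mathcal D_\theta)^{-2}+O(z^{2n})$, evaluated at $(\lambda_0,0)$. This gives the leading term in \eqref{germ}. For $n\ge2$,
\[
\mathcal D=\lambda-(\tfrac n2+\theta)^2-\sum_\pm\frac z{\lambda-(\frac n2\pm1+\theta)^2}+O(z^2).
\]
So, up to $O(z^2)$, we have $\lambda_0=n^2/4+2z/(n^2-1)$ and
\begin{align*}
-\frac{\mathcal D_\theta}n&=1+\frac{2(n^2-3)}{(n^2-1)^2}z,\\
\frac\Delta{(n-1)!^2}&=1+\frac{2z}{n^2-1}\sum_{j=1}^{n-1}\frac1{j(n-j)}-\sum_{j=1}^{n-2}\frac z{j(j+1)(n-j)(n-j-1)}\\
&=1+\frac z{n^2-1}\Bigl(\frac4{n-1}-2\Bigr).
\end{align*}
The two coefficients of $z$ add up to $4n/(n^2-1)^2$, which proves \eqref{germ}.

Now take $N$ large. On the circle $|\lambda|=(2N+1)^2/16>R$ the ratio of $F'$ to its value at $z=0$ is $1+O(1/N)$, uniformly for $|z|\le2R^2$. By Rouch\'e's theorem $F'$ has exactly $N$ zeros inside. Let $v_1(z),\dots,v_N(z)$ be the values of $F$ at these zeros. The symmetric function
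\[
\Omega(z)=\prod_{j,n=1}^N\bigl(v_j(z)-v_n(\zeta^{-2}z)\bigr)
\]
is analytic for $|z|<2R^2$. If $z=r^2\zeta$, then $\zeta^{-2}z=\bar z$, so $\Omega(z)=0$ whenever some $v_j(z)$ is real.

It remains to see that no factor vanishes identically near $z=0$. For $j\neq n$ this follows from the orders of vanishing in \eqref{germ}. For $j=n$ the leading term would force $\zeta^{2n}=1$, so $n\ge m\ge3$. The next term would then force $\zeta^2=1$, which is false. Thus $\Omega$ has finitely many zeros in $|z|\le R^2$, and each of them gives at most $N$ pairs.
\end{proof}

\begin{lemma}
The number $N_\zeta(R)$ is finite and satisfies \eqref{Weyl}.
\end{lemma}

\begin{proof}
By Lemma \ref{finite} we may disregard the pairs with bounded $\Lambda$. By Lemma \ref{LG} the other pairs lie where $P=e^\alpha$, $Q=e^\beta$ and
\[
F=e^{\alpha-\beta}+e^{\beta-\alpha}+e^{-\alpha-\beta}.
\]
Put $w=P/Q$, $c=F/2$ and $\kappa=\alpha'/\beta'$. By \eqref{sizes}, $|\kappa|\asymp1$ and $|\kappa-1|\asymp1/\ell$. We have
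\[
w^2-2cw+1=-Q^{-2},\qquad \partial_\alpha c=w-c,\qquad \partial_\beta c=w^{-1}-c .
\]
So the equation $F'=0$ is equivalent to each of
\begin{equation}\label{cp}
\kappa w^2-c(\kappa+1)w+1=0,\qquad w-c=\frac{Q^{-2}}{(\kappa-1)w},\qquad w^2=1+\frac{\kappa+1}{\kappa-1}Q^{-2}.
\end{equation}
Along a branch of critical points it follows that
\begin{equation}\label{cv}
c^2-1=Q^{-2}\Bigl(1+\frac{Q^{-2}}{(\kappa-1)^2w^2}\Bigr),\qquad
\frac{dc}{ds}=\frac{(w-c)J}{\beta'},\qquad J=\alpha_s\beta'-\alpha'\beta_s .
\end{equation}
By homogeneity, \eqref{Leg} and Lemma \ref{LG},
\begin{equation}\label{J}
J=-2\pi i+O(\ell/\Lambda),\qquad \alpha'-\beta'=-iI'(1+O(1/\Lambda)).
\end{equation}

\emph{Step 1: location of the singular pairs.} At a singular pair $|c|\le1$, so the first equation in \eqref{cp} gives $|w|\asymp1$, and then $|Q|\gtrsim1$. Thus $\Im I=O(1)$ and $\Re S_2$ is bounded below. Since $\partial_u\Im I\gtrsim r\Lambda^{-1/2}$, the point $\lambda$ is within $O(\Lambda^{1/2})$ of the curve of Lemma \ref{curve}. Call the integer $n$ nearest to $\Re I/\pi$ the \emph{index} of the pair. By \eqref{sizes} and \eqref{U}, there is a constant $C_0\ge3$ such that
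\[
n\asymp\Lambda^{1/2},\qquad|I-\pi n|\le C_0,\qquad U:=U(\pi n,r)\ge-C_0 .
\]
We fix a large constant $K$, take $n$ large in terms of $K$, and put $r_n=(\pi n/\nu_*)^2$. By Lemma \ref{curve}, $U\ge K$ exactly when $r\le r_n'$, where $r_n'=r_n(1-O(1/n))$.

\emph{Step 2: the pairs of index $n$ with $r\le r_n'$.} Use $I$ as a coordinate near $\lambda(\pi n,r)$. On the disc $|I-\pi n|\le C_0$ the function $S_2$ varies by $O(\ell)$. By \eqref{U}, for large $K$ and $n$ we have $\ell^2|Q|^{-2}\le e^{-U}$ on this disc. Since $\alpha-\beta=-iI+O(1/n)$, the last equation in \eqref{cp} and Rouch\'e's theorem show that there is exactly one critical point $\mu=\mu(r)$ of index $n$ in the disc. It is simple, and
\begin{equation}\label{mu}
I(\mu)=\pi n+O(n^{-1}+\ell^{-1}e^{-U}).
\end{equation}
At $\mu$ we have $0<|c^2-1|<1$ by \eqref{cv}. So $(r,\mu)$ is singular exactly when $\Theta(r)=\arg(c^2-1)$ equals $\pi$ modulo $2\pi$. For $r\ge1$ we have $\ell=O(\log n)$, and \eqref{cv}, \eqref{mu} and Lemma \ref{curve} give, modulo $2\pi$,
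\begin{equation}\label{Theta}
\Theta(r)=2n\varphi-2G(\pi n,r)+O(e^{-U}+n^{-1}\log n).
\end{equation}

Formula \eqref{Theta} also holds for $r<1$ if $\mu\in\Pi_r$. Indeed, $\mu-\lambda(\pi n,r)$ is then $O(1)$ and has imaginary part $O(r)$. On $\Pi_r$ we have $|S_2'|\lesssim\ell/n$, and $|\Im S_2'|\le|I'|\lesssim1/n$ by \eqref{PF} and \eqref{args}. So the values of $\Im S_2$ at the two points differ by $O((1+r\ell)/n)=O(n^{-1}\log n)$.

Since $\zeta$ has odd order $m$, the number $2n\varphi$ is at distance at least $\pi/m$ from $\pi$ modulo $2\pi$. Also $G\asymp r^2/n^3$. Hence there is $\varepsilon>0$ such that no pair of index $n$ with $r^2\le\varepsilon n^3$ is singular.

For $r^2\ge\varepsilon n^3$, formulas \eqref{cp}--\eqref{mu} give
\[
\frac d{ds}\log(c^2-1)=\frac{2J}{\alpha'-\beta'}\bigl(1+O(e^{-U})\bigr)=\frac{4\pi}{I'(\lambda(\pi n,r))}+O(ne^{-U}+n^{-1}\log n).
\]
Here we used that the derivative of $1/I'$ with respect to $I$ is bounded. The imaginary part of the left side is $r\Theta'(r)$. By \eqref{G}, the imaginary part of the main term is negative and of size $r^2/n^3$. If $r\ge r_n/2$, this size is $\gtrsim n$ while $e^{-U}\le e^{-K}$. If $r\le r_n/2$, it is $\gtrsim\varepsilon$ while $U\gtrsim n$. In both cases the main term dominates, so $\Theta$ is strictly decreasing.

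By \eqref{G}, $G(\pi n,r_n)-G(\pi n,r_n')=O(1)$. Therefore the number of singular pairs of index $n$ with $r\le\min(R,r_n')$ is
\begin{equation}\label{count}
\frac1\pi G_R(\pi n)+O(1),\qquad\text{where }G_R(\nu)=G\bigl(\nu,\min(R,\nu^2/\nu_*^2)\bigr),
\end{equation}
and it is zero if $R^2\le\varepsilon n^3$.

\emph{Step 3: there are $O(1)$ pairs of index $n$ with $r>r_n'$.} Write
\[
\lambda=r_n\lambda_*+\sqrt{r_n}\,\xi,\qquad r=r_ne^{\eta/\sqrt{r_n}} .
\]
As $-C_0\le U<K$, these pairs have $(\xi,\eta)$ in a fixed compact subset of $\mathbb C\times\mathbb R$. Suppose that their number is unbounded, and pass to a subsequence. Since $S_1$ and $S_2$ are imaginary at $\lambda_*$, we may assume that $\alpha$ and $\beta$ converge modulo $2\pi i$, locally uniformly on $\mathbb C^2$, to affine functions of $(\xi,\eta)$. We may also assume that every neighbourhood of some point $(\xi_0,\eta_0)$ contains unboundedly many singular pairs.

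For the limit functions, primes denote $\xi$-derivatives and $\eta$ replaces $s$. Then \eqref{cp} and \eqref{cv} hold with the constants
\[
\Im\kappa<0,\qquad J=-2\pi i,\qquad\alpha'-\beta'=-iI',\qquad\Im I'>0,
\]
where $I'$ is taken at $(\lambda_*,e^{i\varphi})$. At $(\xi_0,\eta_0)$ the limit satisfies $F'=0$ and $c\in[-1,1]$.

We claim that $F''\neq0$ there. Otherwise, with $\omega=(\kappa+1)/(\kappa-1)$, we would have
\[
w-w^{-1}=\frac\omega{PQ},\qquad w+w^{-1}=-\frac{\omega^2}{PQ},\qquad 2c=\frac{1-\omega^2}{PQ}.
\]
These give $c^2=1-\omega^{-2}=4\kappa/(1+\kappa)^2$, which is impossible for $c^2\in[0,1]$ and nonreal $\kappa$.

So near $(\xi_0,\eta_0)$, for large $n$ and in the limit, there is a unique critical point depending analytically on $\eta$. The corresponding values $c_n(\eta)$ converge uniformly to $c(\eta)$. The functions $c_n(\eta)-\overline{c_n(\bar\eta)}$ have unboundedly many zeros near $\eta_0$. By Hurwitz's theorem, $c(\eta)$ is real for real $\eta$ near $\eta_0$.

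Put $h=(2\pi)^{-1}dc/d\eta$, which is real. By \eqref{cv} and \eqref{cp}, $w=c+i\beta'h$ and $w^{-1}=c-i\alpha'h$, and $h\neq0$ because $w\neq c$. Multiplying the two equalities gives
\[
c^2-I'ch+\alpha'\beta'h^2=1 .
\]
The imaginary part of this equation shows that $c$ is a constant multiple of $h$, since $\Im I'\neq0$. The equation then shows that $h$ is constant. Hence $c$ is constant and $h=0$, a contradiction.

\emph{Step 4: summation.} By Steps 2 and 3, only indices $n\lesssim R^{2/3}$ contribute, and each contributes the amount \eqref{count}. In particular $N_\zeta(R)$ is finite. The remaining terms $G_R(\pi n)\lesssim R^2/n^3$ add up to $O(R^{2/3})$.

By homogeneity, $G_R$ is linear on $[0,\nu_*\sqrt R]$ with a slope independent of $R$. Beyond this interval $|\partial_\nu G_R|=|G-2r\partial_rG|/\nu\lesssim R^2/\nu^4$. So $G_R$ has total variation $O(\sqrt R)$, and
\[
N_\zeta(R)=\frac1{\pi^2}\int_0^\infty G_R(\nu)\,d\nu+O(R^{2/3}).
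\]
By \eqref{G} and Fubini's theorem, the integral equals
\[
\int_0^R\frac{dr}r\int_{\nu_*\sqrt r}^\infty\bigl(-2\pi\,\partial_\nu\Im\lambda(\nu,r)\bigr)d\nu
=2\pi\int_0^R\Im(r\lambda_*)\frac{dr}r=2\pi R\Im\lambda_* .
\]
This proves \eqref{Weyl}.
\end{proof}

\begin{remark}
Formula \eqref{Weyl} counts each $r\in E(\zeta)$ with its number of spectral singularities; we do not prove that this number is usually one. For polynomials of degree $d\ge3$ that violate \eqref{gen}, Theorem \ref{crit} and the necessary conditions in Theorem \ref{poly} remain valid. However, the leading terms in Lemma \ref{entries} may then cancel, and we do not obtain a criterion in terms of the coefficients.
\end{remark}

\end{document}
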